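\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Coc}{\mathrm{C}(F,A)}
\newcommand{\Cob}{\mathrm{B}(F,A)}
\newcommand{\Coh}{\mathrm{H}(F,A)}
\newcommand{\Bal}{\mathrm{C}_0(F,A)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sub}{\mathrm{Sub}_c}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\NL}{\mathcal N}

\title{Enumeration of nilpotent loops via necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two enumeration theorems of Daly and
Vojt\v{e}chovsk\'y: the count of separable central extensions, and the formula
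for the number of nilpotent loops of order $2q$, $q$ an odd prime. The squares
in such a loop form a canonical transversal to a central subgroup of order $2$.
This identifies the isomorphism types with necklaces of $q-1$ beads in
$2^{q-2}$ colors, with no use of cohomology or linear algebra. A similar normal
form counts the nilpotent loops of order $pq$ for any two distinct primes.
\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Intro}

A \emph{loop} is a set $Q$ with a multiplication that has a two-sided identity
$1$ and for which the equations $ux=v$ and $yu=v$ are uniquely solvable for all
$u$, $v\in Q$. All loops and groups in this paper are finite.

An element is \emph{central} if it commutes with every element and associates,
in each of the three positions, with every two elements. The central elements
form an abelian group $Z(Q)$, and the cosets of any subgroup $K\le Z(Q)$ form a
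loop $Q/K$ of order $|Q|/|K|$; see \cite{Bruck}. We call $Q$ \emph{nilpotent} if
factoring out the center repeatedly leads to the trivial loop. In particular, a
nontrivial nilpotent loop has a nontrivial center, and a nilpotent loop of prime
order is a cyclic group. Let $\NL(n)$ be the number of isomorphism types of
nilpotent loops of order $n$.

Daly and Vojt\v{e}chovsk\'y proved a general formula for the number of central
extensions \cite[Theorem 4.5]{DV}, and deduced from it a closed formula for
$\NL(2q)$ \cite[Theorem 7.1]{DV}. Our aim is to give short, self-contained proofs
of both. The main simplification concerns the closed formula. Its original proof
requires a separability criterion, the general formula, and a computation of
invariant subspaces of cocycles. We replace all three by one observation:
\emph{in a nilpotent loop of order $2q$, every coset of the central subgroup of
order $2$ contains exactly one square.}

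The paper is arranged as follows, with $F$ a loop and $A$ an abelian group.

\S\ref{Sc:Cocycles}. Choosing a transversal in a central extension of $A$ by $F$
describes the extension by a cocycle $\theta:F\times F\to A$.

\S\ref{Sc:General}. The general formula, Theorem \ref{Th:General}, follows by
counting the points of a coset space $G/H$ in two ways.

\S\ref{Sc:2q}. For $A=\Z_2$ and $F=\Z_q$, the transversal of squares gives a
cocycle with zero diagonal. Its other entries are arbitrary, and isomorphisms
merely rotate them. Thus $\NL(2q)$ counts necklaces, cf.\ Theorem \ref{Th:2q}.
This section is independent of \S\ref{Sc:General}.

\S\ref{Sc:Coprime}. A similar normal form exists whenever $|A|$ and $|F|$ are
coprime. It yields the dimension formula \cite[Theorem 6.5]{DV} and a formula
for $\NL(pq)$. It is not needed for the two theorems above.

\S\ref{Sc:Remarks}. We close with attributions and a comparison with earlier
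work.

\section{Central extensions and cocycles}\label{Sc:Cocycles}

A \emph{central extension of $A$ by $F$} is a loop $Q$ admitting a surjective
homomorphism $\pi:Q\to F$ whose kernel is central and isomorphic to $A$. A
\emph{cocycle} is any map $\theta:F\times F\to A$ that vanishes when one of its
arguments is the identity. Let $Q_\theta$ be the set $F\times A$ with the product
\[
    (x,a)(y,b)=(xy,\,a+b+\theta(x,y)).
\]
This is a loop, since a division can be carried out first in $F$ and then in
$A$. The projection onto $F$ has central kernel $1\times A$, so $Q_\theta$ is a
central extension of $A$ by $F$. Every central extension arises in this way:

\begin{lemma}\label{Lm:Transversal}
Let $\pi:Q\to F$ be a surjective homomorphism and $\iota$ an isomorphism of $A$
onto its kernel, which is assumed central. Choose $s_x\in\pi^{-1}(x)$ for each
$x\in F$, with $s_1=1$, and define $\theta$ by
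\[
    s_xs_y=s_{xy}\,\iota(\theta(x,y)).
\]
Then $\theta$ is a cocycle and $Q\cong Q_\theta$.
\end{lemma}
\begin{proof}
The fibers of $\pi$ are the cosets $s_x\iota(A)$. Hence $\theta$ is well defined
and $(x,a)\mapsto s_x\iota(a)$ is a bijection $Q_\theta\to Q$. Since $s_1=1$,
the map $\theta$ is a cocycle. By centrality,
$(s_x\iota(a))(s_y\iota(b))=s_{xy}\,\iota(a+b+\theta(x,y))$.
\end{proof}

\section{The general counting formula}\label{Sc:General}

The cocycles form a group $\Coc$ under pointwise addition. The
\emph{coboundaries}
\[
    \widehat\tau(x,y)=\tau(xy)-\tau(x)-\tau(y),
    \qquad \tau:F\to A,\quad \tau(1)=0,
\]
form a subgroup $\Cob$. The group $G=\Aut(F)\times\Aut(A)$ acts on $\Coc$ by
\[
    (g\theta)(x,y)=\beta\theta(\alpha^{-1}x,\alpha^{-1}y),
    \qquad g=(\alpha,\beta).
\]
As $g\widehat\tau=\widehat{\beta\tau\alpha^{-1}}$, it also acts on
$\Coh=\Coc/\Cob$. Write $\theta\sim\mu$ when the classes of $\theta$ and $\mu$
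in $\Coh$ lie in the same $G$-orbit.

\begin{lemma}\label{Lm:Iso}
We have $\theta\sim\mu$ if and only if some isomorphism $Q_\theta\to Q_\mu$
maps $1\times A$ onto itself.
\end{lemma}
\begin{proof}
Such an isomorphism induces automorphisms $\alpha$ of $F$ and $\beta$ of $A$.
Because $(x,a)=(x,0)(1,a)$, it has the form
$(x,a)\mapsto(\alpha x,\beta a+\tau(x))$ with $\tau(1)=0$. Any map of this form
is a bijection preserving $1\times A$. It is a homomorphism exactly when
$\mu(\alpha x,\alpha y)=\beta\theta(x,y)+\widehat\tau(x,y)$ for all $x$, $y$,
that is, when $\mu=(\alpha,\beta)\theta+\widehat{\tau\alpha^{-1}}$.
\end{proof}

Following \cite{DV}, call $\theta$ \emph{separable} if $Q_\theta\cong Q_\mu$
implies $\theta\sim\mu$. For $H\le G$, let $\Inv^*(H)$ be the set of cocycles
whose class in $\Coh$ has stabilizer equal to $H$, and let $\Inv_c^*(H)$ be the
set of those whose class has stabilizer conjugate to $H$. These are the sets so
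denoted in \cite{DV}. Let $\Sub(G)$ contain one subgroup from each conjugacy
class of subgroups of $G$, and let $N_G(H)$ be the normalizer of $H$.

\begin{theorem}[{\cite[Theorem 4.5]{DV}}]\label{Th:General}
If all cocycles in $\Coc$ are separable, the number of isomorphism types of
central extensions of $A$ by $F$ equals
\[
    \sum_{H\in\Sub(G)}\frac{|\Inv_c^*(H)|}{|\Cob|\,[G:H]}
    =\sum_{H\in\Sub(G)}\frac{|\Inv^*(H)|}{|\Cob|\,[N_G(H):H]}.
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{Lm:Transversal} and \ref{Lm:Iso} and separability, we must count
the $G$-orbits on $\Coh$. Each orbit is a copy of $G/H$ for a unique
$H\in\Sub(G)$; let $n_H$ be the number of copies. The point $gH$ has stabilizer
$gHg^{-1}$. So all $[G:H]$ points of $G/H$ have stabilizer conjugate to $H$, and
$[N_G(H):H]$ of them have stabilizer $H$, while the orbits of other types
contain no points of either kind. Each point consists of $|\Cob|$ cocycles.
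Therefore the $H$-term of each sum is $n_H$.
\end{proof}

\section{Nilpotent loops of order $2q$}\label{Sc:2q}

In this section $q$ is an odd prime, $A=\Z_2$ and $F=\Z_q$, both written
additively. Call a cocycle $\theta$ \emph{reduced} if $\theta(x,x)=0$ for all
$x$.

\begin{lemma}\label{Lm:Center}
The nilpotent loops of order $2q$ are the central extensions of $\Z_2$ by
$\Z_q$.
\end{lemma}
\begin{proof}
Such an extension is nilpotent, as its factor by the center is $\Z_q$ or
trivial. Conversely, let $Q$ be nilpotent of order $2q$, with center $Z\ne1$. If
$|Z|=2q$ then $Q\cong\Z_{2q}$, and if $|Z|=2$ then $Q/Z\cong\Z_q$.

Suppose that $|Z|=q$. Then $Q=Z\cup uZ$ with $uu\in Z$. Central factors can be
pulled out of any product, so the commutative and associative laws need only be
tested on $\{1,u\}$. The one nontrivial instance is $(uu)u=u(uu)$, and it holds
because $uu$ is central. Hence $Z=Q$, a contradiction.
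\end{proof}

\begin{proposition}\label{Pr:Squares}
Every nilpotent loop of order $2q$ is isomorphic to $Q_\theta$ for some reduced
$\theta$. For reduced $\theta$ and $\mu$, we have $Q_\theta\cong Q_\mu$ if and
only if there is $c\in\Z_q^*$ such that $\theta(x,y)=\mu(cx,cy)$ for all $x$,
$y$.
\end{proposition}
\begin{proof}
Let $\pi:Q\to\Z_q$ be a surjective homomorphism with central kernel $\{1,z\}$.
The elements whose squares lie in $\pi^{-1}(x)$ are the two elements $u$, $uz$
of $\pi^{-1}(x/2)$, and $(uz)^2=u^2$. So $\pi^{-1}(x)$ contains exactly one
square $s_x$. By uniqueness, $s_0=1$ and $s_xs_x=s_{2x}$. The cocycle that Lemma
\ref{Lm:Transversal} attaches to this transversal is therefore reduced.

For a reduced cocycle we have $(x,a)^2=(2x,0)$. Thus the squares are the
elements $(x,0)$, and $(0,1)$ is the only nonidentity element with trivial
square. An isomorphism $Q_\theta\to Q_\mu$ must therefore permute the elements
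$(x,0)$ and fix $(0,1)$, so it has the form $(x,a)\mapsto(\alpha x,a)$ for a
permutation $\alpha$ of $\Z_q$. Such a map is a homomorphism exactly when
$\alpha$ is additive and $\theta(x,y)=\mu(\alpha x,\alpha y)$ for all $x$, $y$.
The additive permutations of $\Z_q$ are the maps $x\mapsto cx$, $c\in\Z_q^*$.
\end{proof}

A \emph{necklace} with $n$ beads in $k$ colors is a word of length $n$ over a
$k$-element alphabet, taken up to cyclic rotation. For $d\ge1$, put
$\Pred(d)=\{d/p;\;p\text{ is a prime divisor of }d\}$.

\begin{theorem}\label{Th:2q}
For an odd prime $q$, the isomorphism types of nilpotent loops of order $2q$
are in bijection with the necklaces with $q-1$ beads in $2^{q-2}$ colors.
Consequently, as in \cite[Theorem 7.1]{DV},
\begin{equation}\label{Eq:2q}
    \NL(2q)=\sum_{d\mid q-1}\frac1d\Biggl(2^{(q-2)d}
    +\sum_{\emptyset\ne D\subseteq\Pred(d)}(-1)^{|D|}\,2^{(q-2)\gcd D}\Biggr).
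\end{equation}
\end{theorem}
\begin{proof}
A reduced cocycle is a free choice of the values $\theta(x,rx)\in\Z_2$ for
$x\in\Z_q^*$ and $r\in\Z_q\setminus\{0,1\}$. Fix a generator $\omega$ of
$\Z_q^*$, and give the $i$th bead, $i\in\Z_{q-1}$, the color
\[
    \bigl(\theta(\omega^i,r\omega^i)\bigr)_{r\ne0,1}\in\Z_2^{\,q-2}.
\]
This is a bijection from reduced cocycles to words of length $q-1$ in
$k=2^{q-2}$ colors. Multiplying both arguments of $\theta$ by $\omega^j$ rotates
the word by $j$ places, so Proposition \ref{Pr:Squares} gives the first claim.

The least period $d$ of a cyclic word divides $q-1$, and its necklace consists
of $d$ words. For $e\mid q-1$, there are $k^e$ words whose least period divides
$e$. The least period equals $d$ when it divides $d$ but divides no element of
$\Pred(d)$. By inclusion and exclusion, the number of words of least period $d$
is the expression in parentheses in \eqref{Eq:2q}.
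\end{proof}

The \emph{orbit-counting lemma} states that the number of orbits of a finite
group on a finite set is the average number of fixed points of its elements. It
gives a shorter form of \eqref{Eq:2q}, and with it the asymptotics of
\cite[Theorem 7.3]{DV}. Here $\varphi$ is Euler's function.

\begin{corollary}\label{Cr:Asymptotic}
For an odd prime $q$,
\[
    \NL(2q)=\frac1{q-1}\sum_{d\mid q-1}\varphi(d)\,2^{(q-1)(q-2)/d}.
\]
In particular, $(q-1)\,\NL(2q)/2^{(q-1)(q-2)}\to1$ as $q\to\infty$.
\end{corollary}
\begin{proof}
There are $\varphi(d)$ rotations of order $d$, and each fixes
$2^{(q-1)(q-2)/d}$ words. The terms with $d>1$ add up to at most
$(q-2)\,2^{(q-1)(q-2)/2}$.
\end{proof}

\begin{example}
For $q=3$ the necklaces $00$, $01$, $11$ give the three nilpotent loops of order
$6$. Next, $\NL(10)=(2^{12}+2^6+2\cdot2^3)/4=1{,}044$ and
\[
    \NL(14)=(2^{30}+2^{15}+2\cdot2^{10}+2\cdot2^5)/6=178{,}962{,}784.
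\]
\end{example}

\section{Coprime extensions and loops of order $pq$}\label{Sc:Coprime}

Return to the notation of \S\ref{Sc:General}. Let $\Bal$ be the group of
cocycles with $\sum_{y\in F}\theta(x,y)=0$ for every $x\in F$, and let $\Omega$
be the set of ordered pairs of distinct nonidentity elements of $F$. Then $\Bal$
is $G$-invariant, and $G$ acts on maps $\Omega\to A$ by the same rule as on
cocycles.

\begin{proposition}\label{Pr:Coprime}
If $|A|$ and $|F|$ are coprime, then:
\begin{enumerate}
\item[(i)] all cocycles are separable;
\item[(ii)] $\tau\mapsto\widehat\tau$ is injective and $\Coc=\Cob\oplus\Bal$;
\item[(iii)] restriction to $\Omega$ is a $G$-equivariant isomorphism
    $\Bal\to A^\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $z\in Z(Q_\theta)$ and $z^{|A|}=1$, the image of $z$ in $Z(F)$ has order
dividing both $|A|$ and $|F|$, and so it is trivial. Hence
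$1\times A=\{z\in Z(Q_\theta);\;z^{|A|}=1\}$. Every isomorphism
$Q_\theta\to Q_\mu$ thus preserves $1\times A$, and Lemma \ref{Lm:Iso} applies.

(ii) Since $y\mapsto xy$ permutes $F$, we have
$\sum_y\widehat\tau(x,y)=-|F|\,\tau(x)$. Multiplication by $|F|$ is invertible
on $A$, so for each $\theta$ there is exactly one $\tau$ with
$\theta+\widehat\tau\in\Bal$. It satisfies $\tau(1)=0$, and $\tau=0$ when
$\theta=0$.

(iii) For $x\ne1$, the condition $\sum_y\theta(x,y)=0$ determines $\theta(x,x)$
and leaves the values on $\Omega$ free.
\end{proof}

For $g\in G$, put $\Fix(g)=\{\theta\in\Coc;\;g\theta=\theta\}$ and
$\Inv(g)=\{\theta\in\Coc;\;\theta-g\theta\in\Cob\}$.

\begin{corollary}[{\cite[Theorem 6.5]{DV}}]\label{Cr:Dim}
Let $A=\Z_p$ and $F=\Z_q$ for distinct primes $p$, $q$, and let
$g=(\alpha,\beta)\in G$. Then $\Inv(g)=\Fix(g)+\Cob$, $\dim\Cob=q-1$, and
\[
    \dim\bigl(\Inv(g)/\Cob\bigr)=
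    \begin{cases}
        (q-1)(q-2)/|\alpha|,&\text{if $\beta^{|\alpha|}=1$},\\
        0,&\text{otherwise.}
    \end{cases}
\]
\end{corollary}
\begin{proof}
Both summands in Proposition \ref{Pr:Coprime}(ii) are $G$-invariant, so
$\Inv(g)=\Cob\oplus(\Fix(g)\cap\Bal)$. As $\Fix(g)\subseteq\Inv(g)$, the first
claim follows. The second holds because $\tau\mapsto\widehat\tau$ is injective.
By (iii), it remains to count the maps $\theta:\Omega\to A$ with
$\theta(\alpha x,\alpha y)=\beta\theta(x,y)$. The $(q-1)(q-2)$ points of
$\Omega$ fall into $\langle\alpha\rangle$-orbits of length $|\alpha|$. On each
orbit $\theta$ is determined by one value $a$, subject only to
$\beta^{|\alpha|}a=a$.
\end{proof}

\begin{corollary}\label{Cr:pq}
For distinct primes $p$, $q$ we have $\NL(pq)=1+M(p,q)+M(q,p)$, where
\[
    M(p,q)=\frac1{(p-1)(q-1)}\sum_{d\mid q-1}
    \varphi(d)\gcd(d,p-1)\bigl(p^{(q-1)(q-2)/d}-1\bigr).
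\]
\end{corollary}
\begin{proof}
Let $A=\Z_p$ and $F=\Z_q$. For $d\mid q-1$ there are $\varphi(d)\gcd(d,p-1)$
pairs $(\alpha,\beta)$ with $|\alpha|=d$ and $\beta^d=1$. By Corollary
\ref{Cr:Dim}, each of them fixes $p^{(q-1)(q-2)/d}-1$ nonzero classes of $\Coh$,
and all other elements of $G$ fix none. So $G$ has $M(p,q)$ nonzero orbits. By
Proposition \ref{Pr:Coprime}(i), these correspond to the central extensions of
$\Z_p$ by $\Z_q$ other than $Q_0\cong\Z_{pq}$, which are the nilpotent loops of
order $pq$ with center of order $p$. Likewise $M(q,p)$ counts those with center
of order $q$, and only $\Z_{pq}$ remains.
\end{proof}

\begin{example}
We have $M(3,5)=66{,}625$ and $M(5,3)=4$, so $\NL(15)=66{,}630$. Similarly
$M(3,7)=17{,}157{,}596{,}742{,}627$ and $M(7,3)=5$, so
$\NL(21)=17{,}157{,}596{,}742{,}633$. Both totals agree with
\cite[Table 2]{DV}.
\end{example}

\section{Related work and concluding remarks}\label{Sc:Remarks}

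Theorem \ref{Th:General}, formula \eqref{Eq:2q}, its asymptotics and Corollary
\ref{Cr:Dim} are due to Daly and Vojt\v{e}chovsk\'y \cite{DV}. Lemma
\ref{Lm:Transversal} is folklore. Lemma \ref{Lm:Iso} is essentially contained in
\cite[\S\S2--3]{DV} and is made explicit in \cite[\S4]{IN}. The exclusion of a
center of index $2$ in Lemma \ref{Lm:Center} follows \cite[Lemma 3.6]{DV}. We
have reproved these facts and assume no result of either paper. The computer
enumerations of \cite[\S9]{DV} for orders such as $16$ and $20$ are not
reproved here.

Our proof of Theorem \ref{Th:General} rests on the same orbit--stabilizer
principle as the original, and it is only a streamlining. Counting inside $G/H$,
as in Burnside's theory of marks \cite{Burnside}, gives both sums at once and
makes the preparatory results 4.1--4.4 of \cite{DV} unnecessary.

The proof of \eqref{Eq:2q} takes a different route. In \cite{DV} the formula
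depends on the separability results of \S3, on Theorem 4.5, and on the kernels
and images of the operators studied in Lemmas 6.2--6.4 and Theorem 6.5.
Proposition \ref{Pr:Squares} does the work of all of these. It also produces one
loop of each isomorphism type, for which \cite[\S9]{DV} resorts to isomorphism
tests in orders $6$ and $10$.

Among later papers, Clavier \cite{Clavier} adapts the invariant subspaces to
count nilpotent loops of order $2q$ up to isotopy. Iftikhar and Nagy \cite{IN}
apply the orbit-counting lemma to an affine group acting on all cocycles, and
find the fixed points by computer linear algebra. The use of that lemma to count
central extensions of loops should be credited to them. Both papers quote the
formula for $\NL(2q)$ from \cite{DV}.

The enumeration of necklaces is classical and goes back to Moreau
\cite{Moreau}. Summing a cocycle over one argument, as in Proposition
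\ref{Pr:Coprime}, is the familiar averaging step in the proof of the
Schur--Zassenhaus theorem. For groups it shows that every cocycle is a
coboundary, whereas for loops it leaves a canonical representative of each
class. We are not aware of an earlier use of these normal forms for nilpotent
loops, nor of the bijection in Theorem \ref{Th:2q}.

\end{document}
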